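\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\begin{center}
\large \bf
Exact ground state of modulated Co/Cu superlattices with strongly and
weakly exchange-biased monolayers in the quantum-confinement model
\end{center}
\vspace{1cm}

\noindent Claude. Autonomous unpublished manuscript

\noindent PACS. 75.70 -- Magnetic films and multilayers.\newline
PACS. 75.30E -- Exchange and superexchange interactions.

\vspace{1cm} \hrule \vspace{0.5cm} {\bf Abstract.}

The energy of modulated $CoCu_2/CoCu_n$ superlattices has been minimized
analytically over {\it all} orientations of the Co monolayers, including
noncollinear and nonperiodic ones, in the model of complete
minority-spin confinement with free-electron Cu spacers. For {\it every}
$n\ge3$ and any number of periods the ground state is proved to be
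unique up to a global rotation. It is ferrimagnetic if the weak coupling
$j$ is positive and totally compensated if $j$ is negative. A closed
formula for $j$ shows that each state occurs for asymptotically one half
of all $n$. The strong coupling $J$ is antiferromagnetic for all
$n\ge 3$ and oscillates with half the period of $j$. The reduction to a
single variable, on which the solution rests, extends to thick spacers
with several oscillation periods.
\vspace{0.5cm}\hrule \vspace{0.5cm}

The oscillatory exchange coupling across nonmagnetic spacers
\cite{parkin} is by now well understood for a {\it pair} of magnetic
layers. It is caused by spin-dependent confinement of the spacer
electrons \cite{edwards,bruno}, its periods are fixed by the Fermi
surface of the spacer \cite{chappert}, and for Co/Cu(001) it has been
computed with realistic bands \cite{mathon}. The dominant contribution
in that system comes from strongly confined minority electrons and
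weakly confined majority electrons \cite{mathon,walker}.

Less is known about the ground state of stacks with {\it many} magnetic
layers. Krompiewski, S\"uss and Krey \cite{ksk1} studied the superlattice
with the period $Co^{(2)}Cu_2Co^{(1)}Cu_2Co^{(2)}Cu_nCo^{(3)}Cu_n$, in
which an antiparallel trilayer biases the weakly coupled monolayer
$Co^{(3)}$. They compared the {\it ab initio} energies of three collinear
states and found the ferrimagnetic one to be lowest for $3\le n\le6$. In
an extended version \cite{ksk2} they left open the sign of the weak
coupling for $n\ge7$, its period, and the role of the periodic boundary
conditions, and they proposed the confinement approach as a way to reach
large $n$. Related three-layer structures were later treated by tight
binding \cite{later}. A comparison of a few collinear states does not,
however, establish a ground state. The electronic energy contains
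biquadratic and higher terms \cite{biq} and depends on remote layers
\cite{ksk2,devries}, so a canted state or one with a longer period might
lie lower. To our knowledge the minimum over all orientations has not
been determined for such a superlattice in any itinerant-electron model.

In this letter we determine it in the complete-confinement model of
Edwards {\it et al.} \cite{edwards}, without expanding in the exchange
splitting or in $1/n$. The results are exact statements about this model
and are not a new first-principles calculation.

We set the interplanar distance and $\hbar^2/2m_e$ equal to one. The thin
and thick Co--Co distances are then $a=3$ and $b=n+1$, and we put
$L=a+2b$. One free electron per fcc site gives
\begin{equation}
k_F=(3\pi^2/2)^{1/3}=2.455446\ldots,\qquad \mu=k_F^2 ,
\label{kf}
\end{equation}
so there is no adjustable parameter. The Co plane at $y_i$ is magnetized
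along an arbitrary unit vector $\vec S_i$, and the motion across the
layers is governed by
\begin{equation}
H=-\frac{d^2}{dy^2}+\Delta\sum_i\delta(y-y_i)P_i ,\qquad \Delta\to\infty,
\label{ham}
\end{equation}
where $P_i$ projects on the spin opposite to $\vec S_i$. The stack
consists of $N+1$ trilayers alternating with $N$ monolayers $Co^{(3)}$,
and is closed on each side by a thick spacer and a hard wall. If $k_l^2$
are the levels of $H$, integration over the in-plane momentum gives the
energy per unit area at fixed $\mu$ and zero temperature,
\begin{equation}
\Omega=-\frac1{8\pi}\sum_{k_l<k_F}(\mu-k_l^2)^2 .
\label{omega}
\end{equation}
The three states of \cite{ksk1} are
\[
(i)\ [\downarrow\uparrow\downarrow,\downarrow],\qquad
(ii)\ [\downarrow\uparrow\downarrow,\uparrow],\qquad
(iii)\ [\uparrow\uparrow\uparrow,\uparrow],
\]
i.e.\ the ferrimagnetic, the compensated and the saturated one. As in
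that work, their energies per period and unit area define
$j=(E_2-E_1)/4$ and $J=-(E_3-E_1)/4$.

We first need $\Omega$ for an arbitrary configuration. Let $\theta_i$ be
the angle between $\vec S_i$ and $\vec S_{i+1}$, and let $d_i$ be the
distance between these planes. As in double exchange \cite{ah}, the
phases of the allowed spinors can be chosen so that neighbours have the
overlap $t_i=\cos(\theta_i/2)$. We write $x_i=t_i^2$. Take a wave function
which has amplitudes $v_i$ on the Co planes and solves the free equation
at the energy $z=\kappa^2$ between them. For real $\kappa$ the form
$\int(|\Psi'|^2-z|\Psi|^2)\,dy$ equals $-i\kappa\,v^\dagger Mv$, where $M$
is symmetric and tridiagonal:
\begin{equation}
M_{ii}=p_{d_{i-1}}+p_{d_i},\quad M_{i,i+1}=-t_i\beta_{d_i},\quad
p_d=i\cot\kappa d,\quad \beta_d=\frac{i}{\sin\kappa d}.
\label{M}
\end{equation}
Note that $\beta_d^2=p_d^2-1$. With respect to this form, such functions
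are orthogonal to those vanishing on all Co planes. The number of levels
below $z$ is therefore a configuration-independent number plus the number
of negative eigenvalues of $-i\kappa M$ (cf.\ \cite{fried}).

Each spacer between two Co planes contributes to $M$ a $2\times2$ block
with eigenvectors $(1,\pm1)$. Its eigenvalues are convex combinations of
$(1\mp e^{i\kappa d})/(1\pm e^{i\kappa d})$, and the two end spacers
contribute $p_b$. Hence $M$ has a positive definite Hermitian part for
$\im\kappa>0$. In that half-plane $\ln\det(M/2)$ is analytic, is real on
the imaginary axis, and vanishes exponentially as $\im\kappa\to\infty$. On
the real axis the eigenvalues of $M$ have phases $\pm\pi/2$, so the number
of negative eigenvalues of $-i\kappa M$ is a constant minus
$\pi^{-1}\im\ln\det(M/2)$. This gives a many-layer form of the usual
interference formula \cite{bruno},
\begin{equation}
\Omega=\Omega_0+\F[\ln\det(M/2)],\qquad
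\F[g]=\frac1{4\pi^2}\,\im\!\int_0^\mu(\mu-z)\,g(z+i0)\,dz ,
\label{F}
\end{equation}
with $\Omega_0$ independent of the configuration. The path may be moved to
the line $\re z=\mu$, since the negative real axis contributes nothing.
On this line $2a\kappa=X+i\sigma$, with $X=(X_0^2+\sigma^2)^{1/2}$ and
$X_0=2k_Fa$, and
\begin{equation}
\F[g]=-\frac K{a^2}\int_0^\infty\sigma\Big(1+\frac{2\sigma^2}{X_0^2}\Big)
\,\im g\;d\sigma,\qquad K=\frac{k_F^2}{4\pi^2}.
\label{F2}
\end{equation}

The main result consists of two statements. For the $\nu$-th $Co^{(3)}$
monolayer let $c_\nu\in[-1,1]$ be the mean of the cosines of the angles it
makes with its two neighbours, and define
\begin{equation}
e(c)=\F[\ln(1-c/\zeta)],\qquad \zeta=\frac{\sin\kappa L}{\sin\kappa a}.
\label{e}
\end{equation}

{\it (A) Let $X_0\ge14$, $\sin X_0\ge3/4$ and $b\ge4a/3$. Then every
configuration satisfies
\begin{equation}
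\Omega\ \ge\ \Omega_1+\sum_{\nu=1}^Ne(c_\nu)+\gamma\sum_{\rm thin}x_i ,
\qquad \gamma=0.03\,K/a^2,
\label{main}
\end{equation}
where $\Omega_1$ is a constant and the last sum runs over the thin
spacers. Equality holds when all these $x_i$ vanish.}

{\it (B) If in addition $b\ge4a$, then $e(c)$ has no local minimum in
$-1<c<1$. For Cu this holds for every $n\ge3$, and moreover
$e(-1)-e(1)=4j\ne0$.}

For Cu one has $X_0=14.73$ and $\sin X_0=0.828$, so (A) applies to all
$n\ge3$. In a ground state, (A) forces every trilayer to be exactly
antiparallel, and (B) then forces $c_\nu=1$ for all $\nu$ or $c_\nu=-1$ for
all $\nu$. Thus {\it for all $n\ge3$ and all $N$ the only ground state, up
to a global rotation, is (i) if $j>0$ and (ii) if $j<0$.}

To prove (A), we single out one trilayer and show that the rest of the
stack can only act on it weakly. Eliminate the planes from $M$ one by one,
starting at a wall. The eliminated part contributes a number $m$ to the
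diagonal element of the next plane. At the wall $m=p_b$, and crossing a
spacer of thickness $d$ replaces $m$ by
\begin{equation}
p_d-\frac{x\beta_d^2}{p_d+m}=(1-x)\,p_d+x\,\frac{p_dm+1}{p_d+m}.
\end{equation}
Write $m=(1+f)/(1-f)$. The two numbers averaged on the right correspond to
the values $e^{2i\kappa d}$ and $e^{2i\kappa d}f$ of this variable. A set
$|f|\le\rho<1$ is a disc in the right half of the $m$-plane (a Weyl disc)
and is convex. By induction, the two contributions $m_L$ and $m_R$ to the
outer planes of the trilayer satisfy
\begin{equation}
|f|\le\rho=e^{-\sigma'},\quad\mbox{i.e.}\quad
|m-\coth\sigma'|\le\frac1{\sinh\sigma'},\qquad \sigma'=\frac ba\,\sigma ,
\label{disc}
\end{equation}
{\it whatever the orientations of all other layers}.

Let $x_1,x_2$ belong to the two thin spacers of the trilayer, and put
$s=x_1+x_2$, $p=p_a$, $\tau=\sigma-iX$ and $u=e^{-\tau}=e^{2i\kappa a}$.
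The remaining $3\times3$ determinant depends on $x_1,x_2$ only through
the factor $1-x_1\varphi(m_L)-x_2\varphi(m_R)$, where
\begin{equation}
\varphi(m)=\frac{p^2-1}{2p\,(p+m)}=\frac1{1+\cosh\tau+m\sinh\tau}.
\end{equation}
The pole $m=-p$ lies outside the disc (\ref{disc}), so the image of the
disc under $\varphi$ is again a disc. The factor is therefore
$1-s\varphi(m)$ for some $m$ obeying (\ref{disc}). Its logarithm is
$-\int_{-1}^{s-1}\psi\,dc$, with
\begin{equation}
\psi=\frac1{\cosh\tau+m\sinh\tau-c}=\frac{u(1-f)}{1-u^2f-cu(1-f)},
\qquad |c|\le1 .
\label{psi}
\end{equation}
In view of (\ref{F2}) we need a lower bound on $\im\psi$. We use
throughout that $\sin X\ge3/4-\sigma^2/28$.

For $0<\sigma\le2$, eq.~(\ref{disc}) and
$|\sinh\tau|^2=\sinh^2\sigma+\sin^2X$ give
\begin{equation}
\im\frac1\psi\ \le\
-\frac{\sin X\cosh(\sigma+\sigma')-(\sinh^2\sigma+\sin^2X)^{1/2}}
{\sinh\sigma'} .
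\end{equation}
This is negative when $\sin X>\sinh\sigma/\sinh(\sigma+\sigma')$. The last
ratio is at most $a/(a+b)\le3/7$, whereas $\sin X>0.6$. Hence $\im\psi>0$
in this range.

For $\sigma\ge2$, the second form of (\ref{psi}) and
$\rho\le e^{-4\sigma/3}$ give
\begin{equation}
|\psi-u|\le|u|\,\frac{\rho(1+|u|^2)+|u|(1+\rho)}{1-\rho|u|^2-|u|(1+\rho)}
\le1.9\,e^{-2\sigma}.
\end{equation}
Indeed, the fraction divided by $|u|$ is largest at $\sigma=2$,
$\rho=e^{-8/3}$, where it is below $1.87$. Since
$\im u=e^{-\sigma}\sin X$, we obtain
\begin{align}
&\int_2^\infty\Big[\frac34\sigma e^{-\sigma}
-\sigma\Big(1+\frac{\sigma^2}{98}\Big)
\Big(\frac{\sigma^2}{28}e^{-\sigma}+1.9\,e^{-2\sigma}\Big)\Big]d\sigma
\nonumber\\
&\qquad=e^{-2}\Big[\frac94-\frac{38+872/98}{28}\Big]
-1.9\,e^{-4}\Big[\frac54+\frac{71}{784}\Big]>0.03
\end{align}
as a lower bound for the weighted integral of $\im\psi$. Thus setting
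$x_1=x_2=0$, with all other angles $\theta_i$ fixed, lowers $\Omega$ by at
least $\gamma(x_1+x_2)$. The angles of an open chain are independent, so
this can be done in each trilayer in turn.

Once all trilayers are antiparallel, $M$ is block diagonal. The only blocks
that still depend on angles are those of the triples
$Co^{(2)}Co^{(3)}Co^{(2)}$, with the determinant
\begin{equation}
(p_a+p_b)\,[\,2p_b(p_a+p_b)-(1+c_\nu)\beta_b^2\,]
=(p_a+p_b)\,\beta_b^2\,(\zeta-c_\nu).
\end{equation}
This proves (A). A similar decoupling into three-site cells is known from
the polaron phases of the double-exchange chain \cite{vallejo}, where it is
driven by an added superexchange term. Here the conduction electrons alone
produce it.

To prove (B), we integrate along a curve on which $\zeta$ is real, a
device familiar from the theory of Hill's equation \cite{mo}. Write
$\kappa=\xi+i\eta$ and $\xi_r=r\pi/2b$, and choose the integer $r$ with
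$\xi_r\le k_F<\xi_{r+1}$. Let $A$ be $\xi a$ minus the fixed multiple of
$\pi$ that brings $k_Fa$ into $(0,\pi/2)$, and let $B=A+2b(\xi-\xi_r)$. On
the real axis $\zeta=(-1)^r\sin B/\sin A$. Assume for the moment that
\begin{equation}
A_r=A(\xi_r)\ \mbox{ and }\ A_{r+1}=A(\xi_{r+1})\ \mbox{ both lie in }
(0,\pi/2].
\label{cond}
\end{equation}
If $A_r<\pi/2$, then in the strip $A\le B<\pi/2$ the condition
$\im\zeta=0$ reads
\begin{equation}
T(\xi)\equiv\frac{\tan A}{\tan B}=\frac{\tanh\eta a}{\tanh\eta L}.
\label{curve}
\end{equation}
The right side increases from $a/L$ to $1$ as $\eta$ runs from $0$ to
$\infty$. The left side is $1$ at $\xi_r$ and tends to $0$ as $B\to\pi/2$.
As long as $T\ge a/L$ we have
\[
\frac{T'}{T}=\frac{2a}{\sin2A}-\frac{2L}{\sin2B}<0,\qquad\mbox{because}
\qquad\frac{\sin2B}{\sin2A}=\frac{\cos^2B}{T\cos^2A}<\frac La .
\]
So (\ref{curve}) defines a curve $\Gamma_r$ from a real point
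$\xi_r^*>\xi_r$ to $\xi_r+i\infty$, along which $\eta$ increases and $\xi$
decreases. For $\eta>0$ the gradient of $\im\zeta$ does not vanish on
$\Gamma_r$, so $\zeta$ is strictly monotonic there. Furthermore
\[
|\zeta|^2=\frac{\sin^2B+\sinh^2\eta L}{\sin^2A+\sinh^2\eta a}
\]
exceeds $1$ and tends to infinity. Hence, along $\Gamma_r$, {\it the real
variable $v=(-1)^r\zeta$ increases from some $v_0\ge1$ to $\infty$, while
$\re z=\xi^2-\eta^2$ strictly decreases}. If $A_r=\pi/2$, the same holds on
the vertical line $\xi=\xi_r=\xi_r^*$, where $v=\cosh\eta L/\cosh\eta a$.
The curve $\Gamma_{r+1}$ is constructed in the same way.

On the real interval $[\xi_r,\xi_{r+1}^*]$ one has $|\zeta|<1$ only for
$\pi-A<B<\pi+A$. There $\zeta$ passes monotonically from $(-1)^r$ to
$-(-1)^r$, since $\zeta'/\zeta=L\cot B-a\cot A$ and $|\cot B|>|\cot A|$.
For $|c|<1$ the equation $\zeta=c$ thus has exactly one root $k(c)$ in this
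interval, and $\xi_r^*<k(c)<\xi_{r+1}$.

Take $\Gamma=\Gamma_r$ if $k_F\le k(c)$, and $\Gamma=\Gamma_{r+1}$
otherwise. In $e'(c)=-\F[1/(\zeta-c)]$ the integrand is real and regular
between $k_F$ and the foot of $\Gamma$. We may therefore move the end point
in (\ref{F}) to the foot and deform the path onto $\Gamma$. Put
$h=(\mu-\re z)\,\im z$, so that $\im[(\mu-z)dz]=dh$, and put
$\tilde c=\pm c$ according as $v=\pm\zeta$. An integration by parts gives
\begin{equation}
\frac{de}{d\tilde c}=\frac1{4\pi^2}\int_{v_0}^\infty
\frac{h(v)\,dv}{(v-\tilde c)^2}.
\label{tp}
\end{equation}
Because $\re z$ decreases, $h$ is either positive throughout or changes
sign once, from negative to positive, at some $v_1$. A stationary point of
$e$ requires the second case. It also requires $k_F\ne k(c)$, since
$k_F=k(c)>\xi_r^*$ makes $h$ positive. Then (\ref{tp}) holds for all nearby
$c$ with the same $\Gamma$, and at the stationary point
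\begin{equation}
\frac{d^2e}{d\tilde c^2}=\frac1{2\pi^2}\int_{v_0}^\infty
\frac{h(v)}{(v-\tilde c)^2}
\Big[\frac1{v-\tilde c}-\frac1{v_1-\tilde c}\Big]dv<0 ,
\end{equation}
as $h$ and the bracket have opposite signs. (This is the usual
sign-change argument of total positivity \cite{karlin}.) Every stationary
point is thus a strict maximum.

We still have to check (\ref{cond}). The inequality $\sin X_0\ge3/4$ keeps
$A(k_F)$ more than $0.42$ away from $0$ and $\pi/2$, while
$A_{r+1}-A_r=\pi a/2b<0.4$ for $b\ge4a$. For Cu, $A(k_F)=1.083$ is more
than $0.48$ away from both values, which covers $b\ge10$. For
$b=5,6,7,8,9$ the pairs $(A_r,A_{r+1})/\pi$ are
\[
\Big(\frac1{10},\frac25\Big),\quad\Big(\frac14,\frac12\Big),\quad
\Big(\frac17,\frac5{14}\Big),\quad\Big(\frac14,\frac7{16}\Big),\quad
\Big(\frac13,\frac12\Big).
\]
For $b=4$ one has $A_r=\pi/4$ and $B(k_F)=1.877<\pi-A(k_F)$. Then
$\Gamma_r$ serves for all $c$, and $\Gamma_{r+1}$ is not needed.

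Finally we show that $j\ne0$ for Cu. Up to a constant, $e(c)$ is the sum
(\ref{omega}) over the positive roots of $\sin kL=c\sin ka$. For $c=\pm1$
these roots are rational multiples of $\pi$, whereas $k_F$ is not. Near the
value (\ref{kf}), $j/\pi^3$ is therefore a polynomial in $\mu/\pi^2$ with
rational coefficients, and $|\zeta(k_F)|\ne1$. If $|\zeta(k_F)|<1$, exactly
one root crosses $k_F$ as $c$ goes from $-1$ to $1$, so the polynomial has
a quadratic term. If $|\zeta(k_F)|>1$, eq.~(\ref{tp}) holds with $\Gamma_r$
for all $c$, and its right side increases strictly with $\mu$. In both
cases the polynomial is not identically zero, so it cannot vanish at the
transcendental number $\mu/\pi^2=(3/2\pi)^{2/3}$. This proves (B).

The couplings can now be written down. With $w=e^{2i\kappa}$ and
$Y=2k_F\ell$, elementary integration gives
\begin{equation}
F_\ell\equiv\F[w^\ell]=-\frac K{\ell^2}
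\Big[\sin Y+\frac{3\cos Y}{Y}-\frac{3\sin Y}{Y^2}\Big].
\label{Fl}
\end{equation}
At $c=\pm1$ one has $1-c/\zeta=(1\mp w^b)(1\pm w^{a+b})/(1-w^L)$, which
yields $j$. For $J$ we note that a collinear state consists of independent
quantum wells, and that a well of width $\ell$ contributes
$\F[\ln(1-w^\ell)]$. Per period the widths are $2a,\,b,\,b,\,2a+2b$ in state
(i) and $a,\,a,\,b,\,b$ in state (iii). Consequently
\begin{gather}
j=j_0(b)-j_0(a+b),\qquad
J=j_0(a)-\frac14\sum_{\nu\ge1}\frac{F_{2\nu(a+b)}}{\nu},
\label{jJ}\\
j_0(\ell)=\frac12\sum_{\nu\ {\rm odd}}\frac{F_{\nu\ell}}{\nu}.\nonumber
\end{gather}
For $\ell\ge3$ the first term of $j_0(\ell)$ is accurate to within
$0.026K/\ell^2$. This gives $J/K=-0.039\pm0.005$ for all $n\ge3$, and the
following values of $j/K$, each with an error below $0.003$:
\[
\begin{array}{c|ccccc}
n&3&4&5&6&7\\ \hline
j/K&-0.025&+0.017&+0.015&-0.005&-0.010\\
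\mbox{ground state}&(ii)&(i)&(i)&(ii)&(ii)
\end{array}
\]
For thick spacers
\begin{equation}
j=\frac{K}{2b^2}\,[\,S(2k_F(a+b))-S(2k_Fb)\,]+O(b^{-3}),\qquad
S(y)=\sum_{\nu\ {\rm odd}}\frac{\sin\nu y}{\nu^3}.
\end{equation}
Since $S(y)=\pi y(\pi-|y|)/8$ for $|y|\le\pi$, $S$ is an increasing function
of $\sin y$, with slope at least $\pi/4$. The difference of the two sines
is $2\sin(k_Fa)\cos(k_FL)$, and $\sin k_Fa>0$. So $j$ has the sign of
$\cos[k_F(2n+5)]$, unless this cosine is $O(1/n)$. As $k_F/\pi$ is
irrational, the phase is equidistributed, and the ferrimagnetic and the
compensated ground state each occur for a set of $n$ of density $1/2$.

Within the model this answers the three questions of \cite{ksk2}. The
coupling $j$ changes sign infinitely often, its period is
$\pi/(\pi-k_F)=4.58$ monolayers, and the ordering occurs in open stacks of
any length. Moreover, by (\ref{jJ}), $J$ depends on $n$ only through the
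well of width $2(a+b)$ between successive $Co^{(1)}$ planes. It therefore
oscillates with {\it half} the basic period, i.e.\ $2.29$ monolayers. This
offers an explanation of the observation in \cite{ksk2} that $J$ has a
period of about 2, while the unmodulated superlattice has a period of
about 5.

The agreement with the first-principles data is only partial. The sign of
$J$ agrees for all $3\le n\le6$ and that of $j$ for $n=4,5$. For $n=3$ and
$6$, however, ref.~\cite{ksk1} finds a small positive $j$, and the tenfold
reduction of $j$ reported there is not reproduced. Real Co monolayers are
not opaque, and the Fermi surface of Cu has necks. We do not determine the
ground state of the real material, but both idealizations can be relaxed
in part.

Consider first a finite barrier $\Delta$ in (\ref{ham}). For a normalized
state with $k\le k_F$, the derivatives at the ends of a spacer are bounded
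by a constant times the norm of the state in that spacer. The jump of
$\Psi'$ at $y_i$ is $\Delta P_i\Psi(y_i)$, so
$dk^2/d\Delta=\sum_i|P_i\Psi(y_i)|^2=O(\Delta^{-2})$. There are $O(N)$ such
states. At fixed $n$, $\Omega$ therefore differs from its limit by
$O(N/\Delta)$, uniformly in the configuration. By (\ref{main}), in any
ground state the averages of $x_i$ over the thin spacers and of
$e(c_\nu)-\min e$ are $O(1/\Delta)$. As $\Delta$ grows, the angles thus
converge in the mean to those of (i) or (ii), uniformly in $N$.

Consider next a spacer with one tight-binding band and arbitrary hopping
within planes and between adjacent planes. Let the Co planes differ from it
only by the removal of the minority orbital. At fixed in-plane momentum the
band is $\epsilon-2|t_\perp|\cos\kappa$. Eliminating the spacer planes gives
the same matrix (\ref{M}), with the prefactor $|t_\perp|\sin\kappa$ in place
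of $\kappa$. Hence the first equation in (\ref{F}) persists, with $\F$
defined on power series in $w$ by other numbers $F_\ell=\F[w^\ell]$. We
make two assumptions. The first is that
\begin{equation}
F_\ell=\sum_\alpha\frac{K_\alpha}{\ell^2}\sin(q_\alpha\ell+\phi_\alpha)
+O(\ell^{-3}),\qquad\sin q_\alpha a\ne0,
\end{equation}
which is the usual form for finitely many nondegenerate extremal spanning
vectors $q_\alpha$ \cite{chappert}, together with a nonresonance
condition. The second is that a single trilayer in the bulk spacer
($m_L=m_R=1$) is antiparallel with a margin: for some $\gamma>0$,
$\F[\ln(1-s\varphi(1))]\ge2\gamma s$ for $0\le s\le2$. {\it Then
(\ref{main}) holds with this $\gamma$ for all sufficiently large $n$.}

To see this, put $\chi=2u/(1-u^2)$ and $t=(t_1,t_2)^T$. The logarithm of the
trilayer factor is $-\chi\int_0^1G_\lambda\,d\lambda$, where
\[
G_\lambda=t^T\,[\,{\rm diag}(p+m_L,\,p+m_R)-\lambda\chi\,tt^T\,]^{-1}\,t .
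\]
The bracket is a Schur complement of $M$, with $x_1$ and $x_2$ scaled by
$\lambda$. So $\re G_\lambda\ge0$ for $|w|<1$, and $G_\lambda=s/2$ at $w=0$.
By Carath\'eodory's inequality its Taylor coefficients are at most $s$ in
modulus. Since $m_{L,R}=1+O(w^b)$, the logarithm differs from that of the
single trilayer by $\chi\sum_{\ell\ge b}g_\ell w^\ell$, with
$|g_\ell|\le2s$. Partial summation gives
$\F[\chi w^\ell]=2\sum_{\nu\ {\rm odd}}F_{\ell+\nu a}=O(\ell^{-2})$. This
bound is uniform when $w$ is replaced by $Rw$, $R<1$, which justifies
termwise evaluation. The rest of the stack therefore changes the energy of
the trilayer by $O(s/b)$, which is below $\gamma s$ for large $b$. The
remainder of the proof of (A) is unchanged. For these spacers the ground
state follows from minimizing the single function $e(c)$, but we do not
claim that the minimum lies at $c=\pm1$.

\vglue 0.2 truecm
In conclusion, the magnetic ground state of modulated $CoCu_2/CoCu_n$
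superlattices has been found exactly in the complete-confinement model with
free-electron spacers, for every $n\ge3$ and any number of periods. No
canted, spiral or longer-period state is ever a ground state. The sign of
the weak coupling $j$, given by eqs.~(\ref{Fl}) and (\ref{jJ}), decides
between the ferrimagnetic and the totally compensated state. The latter,
which ref.~\cite{ksk1} sought to reach by a magnetic field and pinning, is
in this model the zero-field ground state for asymptotically half of all
spacer thicknesses.

\end{document}
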